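\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\tr{\operatorname{tr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\lt{\operatorname{lt}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bbP{\mathbb{P}}
\newcommand\fp{\mathfrak{p}}

\begin{document}

\title[A form in $I^3$ that is not a transfer]{A sixteen-dimensional
quadratic form in $I^3$ that is not a transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Pfister and Rost, the quadratic forms of dimension $8$, $12$
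and $14$ in $I^3$ are transfers, along quadratic \'etale algebras, of special
forms of half the dimension. We show that this pattern breaks down in
dimension $16$. Over an extension of any field of characteristic $\ne 2$ we
construct a $16$-dimensional form in $I^3$ which is not the transfer of a form
in $I^2$ from a quadratic extension, or from any other \'etale algebra of
degree $>1$. It becomes such a transfer over a cyclic cubic extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $\ne 2$ and $I^m(K)$ be the $m$th power
of the fundamental ideal of its Witt ring. A nondegenerate quadratic form of
even dimension lies in $I^2(K)$ if and only if its discriminant is trivial. By
Merkurjev's theorem~\cite{merkurjev}, it lies in $I^3(K)$ if and only if its
Clifford invariant is trivial as well. This paper is about the structure of
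$16$-dimensional forms in $I^3$. Our reference for the basic theory of
quadratic forms is~\cite{lam}.

We first recall what makes this dimension special. Let
$E = E_1 \times \dots \times E_r$ be an \'etale $K$-algebra, written as a
product of fields. By a form $\varphi$ in $I^2(E)$ we mean a collection of
non-zero forms $\varphi_i \in I^2(E_i)$. Its transfer $\tr_{E/K}(\varphi)$ is
the orthogonal sum of the $K$-forms $\tr_{E_i/K} \circ\, \varphi_i$. Since
$I^2$ is closed under scaling, the other Scharlau transfers produce no further
forms.

An anisotropic form in $I^3(K)$ of positive dimension $<16$ has dimension $8$,
$12$ or $14$. In dimension $8$ or $12$, A.~Pfister~\cite{pfister} showed that
every form in $I^3(K)$ is a product $\langle 1, -a \rangle \otimes \psi$ with
$\psi \in I^2(K)$. It is thus the transfer of a form in $I^2(K \times K)$. In
dimension $14$, M.~Rost showed that every form in $I^3(K)$ is similar to
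$\tr_{E/K}(\sqrt{d}\, \pi')$, where $E = K[\sqrt{d}]$ is a quadratic \'etale
algebra and $\pi'$ is the pure part of a $3$-fold Pfister form over $E$;
see~\cite{ht} and~\cite{garibaldi}. These results suggest the following
question.

\begin{question} \label{q.main}
Let $n$ be divisible by $4$. Is every $n$-dimensional form in $I^3(K)$ the
transfer of an $n/2$-dimensional form in $I^2(E)$, for some quadratic \'etale
$K$-algebra $E$?
\end{question}

For $n \le 12$ the answer is positive, as we just saw. For $n \ge 20$ it is
negative, because transfers depend on fewer parameters than the lower bound of
P.~Brosnan, Z.~Reichstein and A.~Vistoli~\cite{brv} on the essential dimension
of $\Spin_n$ permits; see Section~\ref{sect.cor}. This count gives no
information for $n = 16$, the first dimension in which no description of the
forms in $I^3$ is known.

The closest earlier results concern subforms and sums of Pfister forms.
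D.~W.~Hoffmann and J.-P.~Tignol~\cite{ht}, and O.~T.~Izhboldin and
N.~A.~Karpenko~\cite{ik}, found $14$-dimensional forms in $I^3$ with no
$4$-dimensional subform in $I^2$. V.~Chernousov and A.~Merkurjev~\cite{cm}
used essential dimension to restrict the subforms of trivial discriminant of
generic forms in $I^3$. Karpenko~\cite{karpenko} computed the indices of the
orthogonal Grassmannians of the generic $16$-dimensional form in $I^3$ and
showed that its $3$-Pfister number is at least $4$. None of this decides
Question~\ref{q.main} for $n = 16$.

Let us call a form over $K$ \emph{induced} if it is isometric to
$\tr_{E/K}(\varphi)$ for some \'etale $K$-algebra $E$ of degree $>1$ and some
form $\varphi$ in $I^2(E)$. Our main result is as follows.

\begin{thm} \label{thm.main}
Let $k$ be a field of characteristic $\ne 2$. There exist a finitely generated
extension $K/k$, a cyclic cubic extension $L/K$ and an anisotropic
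$16$-dimensional form $q \in I^3(K)$ with the following properties.

\smallskip
(a) $q_L$ is an orthogonal sum of two $8$-dimensional forms in $I^2(L)$.

\smallskip
(b) $q$ is not induced. In particular, there is no quadratic field extension
$E/K$ such that $q$ is the transfer of an $8$-dimensional form of trivial
discriminant over $E$.
\end{thm}

This completes the answer to Question~\ref{q.main}.

\begin{cor} \label{cor.main}
Let $k$ be a field of characteristic $\ne 2$.

\smallskip
(a) Question~\ref{q.main} has a positive answer for all fields $K/k$ if and
only if $n \le 12$.

\smallskip
(b) The generic $16$-dimensional form in $I^3$, that is, the form attached to
a versal $\Spin_{16}$-torsor over $k$, is not induced.
\end{cor}

Theorem~\ref{thm.main} also shows that the property in Question~\ref{q.main}
does not descend along extensions of odd degree. Thus part (b) of the theorem
cannot be detected by an invariant of $q$ which is insensitive to such
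extensions, like the essential dimension at $2$ or the index of an orthogonal
Grassmannian.

Our proof uses a connected family of valuations instead. It draws on several
known ideas. At a single valuation we argue as in Springer's theorem on forms
over complete fields \cite[Chapter VI]{lam}. Playing different valuations
against each other goes back to S.~A.~Amitsur's noncrossed
products~\cite{amitsur}. The polyhedral behaviour of monomial valuations is
standard in tropical geometry, cf.~\cite{bg}, and obstructions carried by a
configuration of valuations occur in field patching~\cite{hhk}. The
coefficients of $q$ come from the Reed--Muller codes of length $16$; for the
relation between these codes and the ideals $I^m$, see~\cite{hor}. The main
new step is the parity argument of Section~\ref{sect.wall}.

\section{The plan of the proof} \label{sect.plan}

Let $\omega \in \mathbb{C}$ be a primitive cube root of unity. Throughout the
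paper
\[ M = \bbZ[\omega]^2 \simeq \bbZ^4, \qquad V = M/2M \simeq \bbF_2^4, \]
and $\sigma$ denotes multiplication by $\omega$. Note that $\sigma$ has order
$3$ and fixes no non-zero element of $V$. A linear hyperplane in $V$ has seven
non-zero elements, so
\begin{equation} \label{e.no-hyperplane}
\text{no linear hyperplane in $V$ is $\sigma$-invariant.}
\end{equation}

The field $L$ will be the field of fractions of a group ring $F[M]$, and $K$
will be the fixed field of an action of $\sigma$ on $L$. Every
$w \in \Hom(M, \bbR)$ defines a valuation on $L$. We call $w$ \emph{regular}
if it is injective, and a \emph{wall point} if its kernel has rank $1$.
Assuming that $q$ is induced, we will proceed in two steps.

\smallskip
(i) Attach to every regular $w$ a linear hyperplane $H(w) \subset V$, in such
a way that $H(w \circ \sigma^{-1}) = \sigma H(w)$.

\smallskip
(ii) Show that $H(w)$ does not depend on $w$.

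\smallskip
\noindent
Together, (i) and (ii) contradict~\eqref{e.no-hyperplane}. Most of the work
in step (ii) takes place at the wall points.

\section{Valuation-theoretic preliminaries} \label{sect.prelim}

Let $F$ be a field and $L$ be the field of fractions of $F[M]$. We write $t^m$
for the monomial corresponding to $m \in M$. For $w \in \Hom(M, \bbR)$, let
$v_w$ be the valuation on $L$ given on $F[M]$ by
\[ v_w\Bigl(\sum_m \lambda_m t^m\Bigr) = \min \{ w(m) \mid \lambda_m \ne 0 \}. \]
Its value group is $w(M)$. Residues will be denoted by a bar.

If $w$ is regular, the residue field is $F$. In this case every
$f \in L^\times$ has a leading term $\lt_w(f) = c\,t^\mu$, with
$c \in F^\times$ and $\mu \in M$, determined by
$v_w(f - c\,t^\mu) > v_w(f)$.

If $w$ is a wall point, then $\Ker(w) = \bbZ \ell$ for a primitive vector
$\ell$. The residue field is the rational function field $F(s)$, where
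$s = t^\ell$.

\begin{lem} \label{lem.perturb}
Let $f \in L^\times$ and let $w$ be regular or a wall point. Suppose $w'$ is
regular and sufficiently close to $w$, and write $\lt_{w'}(f) = c\,t^\mu$.

\smallskip
(a) We have $w(\mu) = v_w(f)$. If $w$ is regular, then
$\lt_{w'}(f) = \lt_w(f)$.

\smallskip
(b) Suppose $w$ is a wall point and $v_w(f) = 0$. Then $c\,t^\mu$ is the
leading term of the Laurent expansion of $\bar f \in F(s)$ at $s = 0$ if
$w'(\ell) > 0$, and at $s = \infty$ if $w'(\ell) < 0$.
\end{lem}

\begin{proof}
Write $f = f_1/f_2$ with $f_i \in F[M]$. In part (b) we may assume that
$v_w(f_1) = v_w(f_2) = 0$. Each $f_i$ has finitely many terms. Hence, for $w'$
close to $w$, the term on which $w'$ is minimal is among the terms on which
$w$ is minimal. This proves both parts for $f_1$ and $f_2$, and so for $f$.
\end{proof}

\begin{lem} \label{lem.connected}
Let $H$ be a function on the set of regular points of $\Hom(M, \bbR)$. Suppose
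every regular point and every wall point has a neighbourhood on whose regular
points $H$ is constant. Then $H$ is constant.
\end{lem}

\begin{proof}
Let $w_0$ and $w_1$ be regular. A point which is neither regular nor a wall
point lies in one of countably many subspaces $\Lambda^\perp$ of codimension
$2$, where $\Lambda \subset M$ has rank $2$. Choose a regular point $w_2$
outside all of the hyperplanes $\bbR w_i + \Lambda^\perp$, $i = 0, 1$. Then
the segment $[w_i, w_2]$ consists of regular points and wall points. Each
non-zero $m \in M$ vanishes at no more than one point of this segment, so the
regular points are dense in it. Thus $H$ extends to a locally constant
function on the segment, and $H(w_0) = H(w_2) = H(w_1)$.
\end{proof}

\section{Construction of the form and proof of Theorem~\ref{thm.main}
part {\rm (a)}} \label{sect.construction}

In proving Theorem~\ref{thm.main} we may replace $k$ by $k(\sqrt{-1})$. We
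will therefore assume, until the end of Section~\ref{sect.wall}, that $-1$ is
a square in $k$. The discriminant of an even-dimensional form is then its
determinant, and its Clifford invariant is its Hasse invariant.

Introduce an independent variable $a_\pi$ for each affine plane
$\pi \subset V$, and let $F_0$ be the field generated over $k$ by these
variables. Let $\sigma$ act on $F_0$ by $\sigma(a_\pi) = a_{\sigma \pi}$. For
$x \in V$ set
\[ c_x = \prod_{\pi \ni x} a_\pi . \]
Since $\sigma(c_x) = c_{\sigma x}$, the diagonal form
$\langle c_x \rangle_{x \in V}$ descends to a form over the fixed field
$F_0^\sigma$. Let $X$ be the Severi--Brauer variety of a central simple
$F_0^\sigma$-algebra representing the Hasse invariant of the descended form,
and let $F = F_0(X)$. The action of $\sigma$ extends to $F$, with fixed field
$F_0^\sigma(X)$. The Hasse invariant of $\langle c_x \rangle_{x \in V}$
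vanishes over $F$, and $F_0$ is algebraically closed in $F$.

\begin{lem} \label{lem.code}
Let $S \subset V$. The product $\prod_{x \in S} c_x$ is a square in $F$ if and
only if $S$ is empty, an affine hyperplane, or all of $V$.
\end{lem}

\begin{proof}
The product is a square in $F$ if and only if it is a square in $F_0$, that
is, if and only if $|S \cap \pi|$ is even for every affine plane $\pi$. For
the indicator function $f \colon V \to \bbF_2$ of $S$, this says that
$f(x) + f(y) + f(z) + f(x+y+z) = 0$ for all $x, y, z \in V$. Equivalently, $f$
is affine linear.
\end{proof}

Let $L$ be the field of fractions of $F[M]$. Let $\sigma$ act on $L$ by
$\sigma(c\,t^m) = \sigma(c)\, t^{\sigma m}$, and set $K = L^\sigma$. Then
$L/K$ is cyclic of degree $3$. As $\sigma$ acts freely on
$V \setminus \{0\}$, we can choose a lift $m_x \in M$ of each $x \in V$ so
that $m_0 = 0$ and $\sigma m_x = m_{\sigma x}$. Set
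\[ u_x = c_x\, t^{m_x}. \]
Let $W$ be an $L$-vector space with basis $(e_x)_{x \in V}$, equipped with the
quadratic form
\[ \sum_{x \in V} z_x e_x \mapsto \sum_{x \in V} u_x z_x^2 . \]
This form is compatible with the semilinear action of $\sigma$ on $W$ given by
$e_x \mapsto e_{\sigma x}$. It therefore descends to a $16$-dimensional form
over $K$. This is our form $q$.

For $S \subset V$, write $q_S$ for the subform $\langle u_x \rangle_{x \in S}$
of $q_L$. The elements of an affine hyperplane add up to $0$ in $V$. Together
with Lemma~\ref{lem.code}, this shows that
\begin{equation} \label{e.square}
\prod_{x \in S} u_x \in L^{\times 2} \quad
\text{for every affine hyperplane $S \subset V$.}
\end{equation}

\begin{lem} \label{lem.springer}
Let $w$ be regular or a wall point. Then for all $z_x \in L$,
\[ v_w\Bigl(\sum_{x} u_x z_x^2\Bigr) = \min_x v_w(u_x z_x^2). \]
The same holds over a henselization of $(L, v_w)$.
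\end{lem}

\begin{proof}
If two non-zero terms, indexed by $x$ and $y$, have the same value, then
$x - y$ lies in the image of $\Ker(w)$ in $V$. For regular $w$, the minimum is
thus attained by a single term. For a wall point it is attained by at most two
terms. If there are two, the residue of their quotient lies in
$s\, F^\times F(s)^{\times 2}$. It is therefore different from $-1$, and the
two terms do not cancel. A henselization has the same value group and residue
field, so the same argument applies there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
For any hyperplane $S$ we have $q_L = q_S \perp q_{V \setminus S}$, and both
summands lie in $I^2(L)$ by~\eqref{e.square}. By Lemma~\ref{lem.springer}, $q$
is anisotropic. We still have to check that $q \in I^3(K)$.

Let $t_1, \dots, t_4$ be the monomials given by a basis of $M$. Modulo squares,
$u_x = \prod_z z^{f_z(x)}$, where $z$ runs over the $a_\pi$ and the $t_i$.
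Here $f_z \colon V \to \bbF_2$ is the indicator function of an affine plane or
of an affine hyperplane, respectively. In particular, $\sum_x f_z(x) = 0$.
Since $(z, z) = (z, -1) = 0$ in the Brauer group, the Hasse invariant of $q_L$
equals
\[ \sum_{\{z, z'\}} \Bigl( \sum_{x \ne y} f_z(x) f_{z'}(y) \Bigr) (z, z')
 = \sum_{\{z, z'\}} \Bigl( \sum_{x} f_z(x) f_{z'}(x) \Bigr) (z, z'), \]
where the outer sums are over unordered pairs of distinct variables. An affine
hyperplane meets an affine subspace of dimension $\ge 2$ in an even number of
points. Hence every term involving some $t_i$ vanishes. By the same
computation, the remaining terms add up to the Hasse invariant of
$\langle c_x \rangle_{x \in V}$, which is zero over $F$.

Thus the discriminant and the Clifford invariant of $q$ become trivial over
$L$. Both are killed by $2$ and $[L:K] = 3$, so they are trivial over $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main} part {\rm (b)}: Reduction to
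quadratic algebras} \label{sect.reduction}

In this section and the next two we assume, aiming for a contradiction, that
\[ q \simeq \tr_{E/K}(\varphi), \]
where $E$ is an \'etale $K$-algebra of degree $>1$ and $\varphi$ is a form in
$I^2(E)$. Fix a regular $w$, and let $L^h$ be a henselization of $(L, v_w)$.

\begin{lem} \label{lem.local}
Let $\psi$ be a non-zero subform of $q_{L^h}$ of trivial determinant.

\smallskip
(a) The dimension of $\psi$ is $8$ or $16$.

\smallskip
(b) $\psi$ is not the transfer of a form over a separable field extension
$E'/L^h$ of degree $>1$.
\end{lem}

\begin{proof}
By the proof of Lemma~\ref{lem.springer} and Hensel's lemma, every non-zero
value of $q_{L^h}$ is a square times $u_x$, where $x$ is the class of its
valuation in $w(M)/2w(M) \simeq V$. The form $q_{L^h}$ is anisotropic, while
$\langle u_x, u_x \rangle$ is isotropic. Therefore the entries of any
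diagonalization of a subform of $q_{L^h}$ belong to distinct elements $x$.
Note also that if $\prod_{x \in S} u_x$ is a square in $L^h$, then
$\sum_{x \in S} m_x \in 2M$ and $\prod_{x \in S} c_x$ is a square in the
residue field $F$.

(a) These remarks show that $\psi \simeq (q_S)_{L^h}$ for some non-empty $S$.
By Lemma~\ref{lem.code}, $S$ is an affine hyperplane or all of $V$.

(b) Suppose $\psi$ is such a transfer. By (a), $[E':L^h]$ is a power of $2$.
The residue characteristic is not $2$, so by Ostrowski's theorem $[E':L^h]$ is
the product of the ramification index and the residue degree, and the residue
extension is separable; see~\cite{ep}.

First assume that the residue degree is $>1$. Then $E'$ contains an unramified
extension $E'' \ne L^h$. By transitivity of the transfer, $\psi$ contains a
form $\tr_{E''/L^h}\langle t^m \varepsilon \rangle$, where $m \in M$ and
$\varepsilon$ is a unit of $E''$. This is $t^m$ times a unimodular form of
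rank $\ge 2$. It has a diagonalization in which all entries have the same
valuation, contrary to the first paragraph.

Now assume that the residue degree is $1$. Choose $b \in E'$ whose valuation
is $w(m)/2$, where $m \in M$ has non-zero class $\nu \in V$. Let $c \in F$ be
the residue of $b^2/t^m$. By Hensel's lemma $c\,t^m$ is a square in $E'$.
Multiplication by its square root is a similitude of $\psi$ with multiplier
$c\,t^m$. Hence $c\,t^m u_x$ is a value of $\psi$ for each $x \in S$, and so
equals $u_{x + \nu}$ up to a square. Take $x, y \in S$ with
$y \notin \{x, x + \nu\}$. Then $u_x u_{x+\nu} u_y u_{y+\nu}$ is a square in
$L^h$. This contradicts Lemma~\ref{lem.code}.
\end{proof}

\begin{prop} \label{prop.quadratic}
We have $E \simeq K[T]/(T^2 - \delta)$ for some $\delta \in K^\times$, and
$\varphi$ has rank $8$. For every regular $w$, the element $\delta$ is a
square in the henselization of $(L, v_w)$.
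\end{prop}

\begin{proof}
Write $E \otimes_K L^h$ as a product of fields $E'_i$. Then $q_{L^h}$ is the
orthogonal sum of the forms $\psi_i = \tr_{E'_i/L^h}(\varphi_{E'_i})$. The
determinant of the transfer of a form of rank $r$ is the norm of its
determinant times the $r$th power of the discriminant of the extension. So
each $\psi_i$ has trivial determinant. By Lemma~\ref{lem.local}(b),
$E'_i = L^h$ for every $i$. By Lemma~\ref{lem.local}(a), there are exactly two
factors, and both $\psi_i$ have dimension $8$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main} part {\rm (b)}: The hyperplane
$H(w)$} \label{sect.hyperplane}

We now carry out step (i) of Section~\ref{sect.plan}. Multiplication by $T$ is
a self-adjoint endomorphism $g$ of the space of $q$, with $g^2 = \delta$.
Extend it to $W$ and write $g(e_y) = \sum_x g_{xy} e_x$. Set
\[ h_x = g_{00}\, g_{xx}/\delta \in L . \]
Since $g$ and $\delta$ are defined over $K$, we have
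$\sigma(g_{xy}) = g_{\sigma x, \sigma y}$, and thus
\begin{equation} \label{e.equivariant}
\sigma(h_x) = h_{\sigma x}.
\end{equation}

Fix square roots of $\delta$ and of the $u_x$ in an algebraic closure
$L^{\rm alg}$ of $L$, and let $L' = L(\sqrt{\delta})$. Let $G$ be the matrix
of $g/\sqrt{\delta}$ in the orthonormal basis $e_x/\sqrt{u_x}$. Its entries are
\[ G_{xy} = \frac{\sqrt{u_x}\; g_{xy}}{\sqrt{u_y}\, \sqrt{\delta}} . \]
The matrix $G$ is symmetric, $G^2 = 1$, and the characteristic polynomial of
$G$ is $(T-1)^8 (T+1)^8$. Note that $h_x = G_{00} G_{xx}$. For $S \subset V$,
let $\Delta_S \in L'$ be the principal minor of $(1 + G)/2$ with rows and
columns in $S$.

\begin{lem} \label{lem.minor}
If $|S| = 8$, then $\Delta_S \prod_{x \in S} u_x$ is a square in $L'$.
\end{lem}

\begin{proof}
The operator $P = (1 + g/\sqrt{\delta})/2$ is the orthogonal projection of
$W_{L'}$ onto an eigenspace $W_+$ of $g$. The restriction of $q_{L'}$ to $W_+$
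is the form obtained from $\varphi$ via $T \mapsto \sqrt{\delta}$. It has
dimension $8$ and trivial determinant, so the Gram determinant of any eight
vectors in $W_+$ is a square. Apply this to the vectors $P e_x$, $x \in S$.
Their Gram matrix is $(u_x P_{xy})$, where $(P_{xy})$ is the matrix of $P$ in
the basis $(e_x)$. The latter matrix is conjugate to $(1+G)/2$ by a diagonal
matrix, so it has the same principal minors.
\end{proof}

From now on, whenever we consider $v_w$, we extend it to $L^{\rm alg}$.

\begin{lem} \label{lem.integral}
Let $w$ be regular or a wall point. Then $v_w(\delta) \in 2 w(M)$, and
$v_w(G_{xy}) \ge 0$ for all $x, y \in V$. The inequality is strict unless
$x - y$ lies in the image of $\Ker(w)$ in $V$.
\end{lem}

\begin{proof}
For every regular $w'$, the exponent of $\lt_{w'}(\delta)$ lies in $2M$ by
Proposition~\ref{prop.quadratic}. The first assertion now follows from
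Lemma~\ref{lem.perturb}(a). Since $g$ is self-adjoint,
\[ \sum_x u_x g_{xy}^2 = q_L(g e_y) = \delta u_y . \]
By Lemma~\ref{lem.springer}, the element
$G_{xy}^2 = u_x g_{xy}^2/(\delta u_y)$ has valuation $\ge 0$. If it is
non-zero, its valuation lies in $w(m_x - m_y) + 2w(M)$. This coset contains
$0$ only if $x - y$ lies in the image of $\Ker(w)$.
\end{proof}

\begin{prop} \label{prop.H}
Let $w$ be regular. Then each $h_x$ is a unit with residue $\pm 1$, and
\[ H(w) = \{ x \in V \mid \bar h_x = 1 \} \]
is a linear hyperplane in $V$. We have
$H(w \circ \sigma^{-1}) = \sigma H(w)$, and $H(w') = H(w)$ for all regular
$w'$ close to $w$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.integral}, the reduction of $G$ is a diagonal matrix. Its
characteristic polynomial shows that eight of its diagonal entries are $1$ and
eight are $-1$. Let $S = \{ x \mid \bar G_{xx} = 1 \}$. Then $\Delta_S$ has
residue $1$. By Proposition~\ref{prop.quadratic}, $L' \subset L^h$. So
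$\prod_{x \in S} u_x$ is a square in $L^h$, by Lemma~\ref{lem.minor} and
Hensel's lemma. By Lemma~\ref{lem.code}, $S$ is an affine hyperplane. The set
$H(w)$ is whichever of $S$ and $V \setminus S$ contains $0$.

The formula for $H(w \circ \sigma^{-1})$ follows from~\eqref{e.equivariant}
and the identity $v_{w \circ \sigma^{-1}}(\sigma f) = v_w(f)$, applied to
$f = h_x - 1$. The last assertion follows from Lemma~\ref{lem.perturb}(a).
\end{proof}

\section{Proof of Theorem~\ref{thm.main} part {\rm (b)}: Crossing a wall}
\label{sect.wall}

Let $w$ be a wall point with $\Ker(w) = \bbZ \ell$. Let $\nu \ne 0$ be the
class of $\ell$ in $V$, and $\kappa = F(s)$ be the residue field of $v_w$. We
view $\kappa$ as the function field of $\bbP^1_F$.

By Proposition~\ref{prop.H} and Lemma~\ref{lem.perturb}, each $h_x$ is a unit
for $v_w$, and $\bar h_x \in \kappa$ takes the value $\pm 1$ at $0$ and at
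$\infty$. Moreover, for regular $w'$ close to $w$, the hyperplane $H(w')$
equals
\[ H_0 = \{ x \mid \bar h_x(0) = 1 \} \quad \text{or} \quad
   H_\infty = \{ x \mid \bar h_x(\infty) = 1 \}, \]
according as $w'(\ell) > 0$ or $w'(\ell) < 0$. In view of
Lemma~\ref{lem.connected}, step (ii) of Section~\ref{sect.plan} comes down to
the following statement.

\begin{prop} \label{prop.wall}
$H_0 = H_\infty$.
\end{prop}

Before proving this, we describe the reduction of $G$ at $w$. Replacing $g$,
$\delta$ and $\sqrt{\delta}$ by $t^m g$, $t^{2m} \delta$ and
$t^m \sqrt{\delta}$ changes none of $G$, $h_x$ and $L'$. By
Lemma~\ref{lem.integral} we may thus assume that $v_w(\delta) = 0$. The
residue field of $L'$ is then $\kappa' = \kappa(\sqrt{\bar\delta})$. The
exponent of $\lt_{w'}(\delta)$ lies in $2M$ for every regular $w'$, so
Lemma~\ref{lem.perturb}(b) shows that
\begin{equation} \label{e.even}
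\text{$\bar\delta$ has even order at $0$ and at $\infty$.}
\end{equation}
For $x \in V$ set
\[ \theta_x = \bar G_{xx} = \bar g_{xx}/\sqrt{\bar\delta} \in \kappa'
\qquad \text{and} \qquad d_x = c_{x + \nu}/c_x \in F^\times . \]
Thus $\bar h_x = \theta_0 \theta_x$. In particular, $\theta_x \ne 0$.

By Lemma~\ref{lem.integral}, the reduction of $G$ is block diagonal, with one
symmetric $2 \times 2$ block for each pair $\{x, x + \nu\}$. Each block has
square $1$, so it is either $\pm 1$ or has trace zero. Furthermore,
$\theta_x^2 + \bar G_{x+\nu, x}^{\,2} = 1$. Since $u_{x+\nu}/u_x$ is $d_x s$
times a square in $L$, this equation can be written as
\begin{equation} \label{e.conic}
\bar\delta = \bar g_{xx}^{\,2} + d_x s\, r_x^2,
\qquad \text{or} \qquad
1 - \theta_x^2 = d_x s\, r_x^2/\bar\delta,
\end{equation}
for some $r_x \in \kappa$.

The quotient $\theta_{x+\nu}/\theta_x = \bar h_{x + \nu}/\bar h_x$ is $1$ for
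a scalar block and $-1$ for a block of trace zero. Evaluating it at $s = 0$,
we see that all blocks are scalar if $\nu \in H_0$, and that all blocks have
trace zero otherwise. In the first case every $\bar h_x$ is constant, and
Proposition~\ref{prop.wall} is clear. We will therefore assume that
\[ \nu \notin H_0 \quad \text{and} \quad \theta_{x + \nu} = -\theta_x
\quad \text{for all $x \in V$.} \]
Then $H_0$ contains exactly one element of each pair $\{x, x+\nu\}$. For
distinct $x, y \in H_0$, the product $d_x d_y$ equals
$c_x c_{x+\nu} c_y c_{y+\nu}$ up to a square. By Lemma~\ref{lem.code},
\begin{equation} \label{e.distinct}
\text{the eight elements $d_x$, $x \in H_0$, are distinct in
$F^\times/F^{\times 2}$.}
\end{equation}

For each closed point $\fp$ of $\bbP^1_F$, let $F(\fp)$ be its residue field,
and fix an extension of the normalized valuation $\ord_\fp$ from $\kappa$ to
$\kappa'$. If $\fp \ne 0, \infty$, we say that $x \in H_0$ is \emph{isotropic
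at $\fp$} when the value of $d_x s$ at $\fp$ is a square in $F(\fp)$.

\begin{lem} \label{lem.degrees}
(a) At a point $\fp \ne 0, \infty$ of odd degree, at most one $x \in H_0$ is
isotropic.

\smallskip
(b) If $\ord_\fp(\bar\delta)$ is odd, then $\deg \fp$ is divisible by $8$.
\end{lem}

\begin{proof}
(a) If $x \ne y$ are both isotropic at $\fp$, then $F(\fp)$ contains
$F(\sqrt{d_x d_y})$. By~\eqref{e.distinct}, this is a quadratic extension of
$F$.

(b) By~\eqref{e.even}, $\fp \ne 0, \infty$. Each of the two summands of
$\bar\delta$ in~\eqref{e.conic} is zero or has even order at $\fp$. Their sum
has odd order, so their leading terms cancel. As $-1$ is a square, every
$x \in H_0$ is isotropic at $\fp$. Hence $F(\fp)$ contains $\sqrt{d_0 d_x}$
for all $x \in H_0$. By~\eqref{e.distinct}, these square roots generate a
multiquadratic extension of $F$ of degree at least $8$.
\end{proof}

Part (b) shows that $\kappa'/\kappa$ is unramified at every point $\fp$ of odd
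degree. At such a point $\ord_\fp$ takes integer values on
$\kappa'^{\times}$. For $x \in H_0$ define $\gamma_x \in \kappa'^{\times}$ by
\[ \gamma_x = \begin{cases} 1 + \theta_x & \text{if $\theta_x \ne -1$,} \\
2 d_x s & \text{if $\theta_x = -1$.} \end{cases} \]

\begin{lem} \label{lem.gamma}
(a) The product $\prod_{x \in H_0} \gamma_x$ is a square in $\kappa'$.

\smallskip
(b) If $\fp \ne 0, \infty$ has odd degree, then $\ord_\fp(\gamma_x)$ is even
for every $x \in H_0$.

\smallskip
(c) If $\fp = 0$ or $\infty$, then
$\bar h_x(\fp) = (-1)^{\ord_\fp(\gamma_0 \gamma_x)}$ for every $x \in H_0$.
\end{lem}

\begin{proof}
(a) Let $S$ be obtained from $H_0$ by replacing $x$ with $x + \nu$ whenever
$\theta_x = -1$. For these $x$ we have $1 + \theta_{x + \nu} = 2$. The set $S$
has one element in each block, so $\Delta_S$ is a unit with residue
$2^{-8} \prod_{y \in S} (1 + \theta_y)$. By~\eqref{e.square}, applied to
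$H_0$, the product $\prod_{y \in S} u_y$ is a square times the product of the
elements $d_x s$, taken over the replaced $x$. Now apply
Lemma~\ref{lem.minor} and pass to residues.

(b) Suppose $\ord_\fp(\gamma_x)$ is odd. Then $\theta_x \ne \pm 1$ and
$\gamma_x = 1 + \theta_x$. We claim that $\ord_\fp(\theta_x) < 0$. Otherwise
$\ord_\fp(1 + \theta_x) > 0$, so $1 - \theta_x$ is a unit and
$1 - \theta_x^2$ has odd order. This contradicts~\eqref{e.conic}, since
$\ord_\fp(\bar\delta)$ is even by Lemma~\ref{lem.degrees}(b).

The claim says that $\ord_\fp(\bar g_{xx}^{\,2}) < \ord_\fp(\bar\delta)$. So
the leading terms of the two summands of $\bar\delta$ in~\eqref{e.conic}
cancel, and $x$ is isotropic at $\fp$. By Lemma~\ref{lem.degrees}(a), there is
at most one $x$ for which $\ord_\fp(\gamma_x)$ is odd. By part (a), the number
of such $x$ is even. Hence there are none.

(c) At $\fp = 0$ or $\infty$, the element $\bar g_{xx}^{\,2}$ has even order,
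while $d_x s\, r_x^2$ is zero or has odd order. By~\eqref{e.even} their sum
$\bar\delta$ has even order, so the first summand has the smaller order.
By~\eqref{e.conic}, $1 - \theta_x^2$ is therefore zero or has odd positive
order. In particular, $\theta_x$ takes the value $\pm 1$ at $\fp$. If this
value is $1$, then $\gamma_x$ is a unit. If it is $-1$, then either
$\gamma_x = 2 d_x s$ or $\ord_\fp(\gamma_x) = \ord_\fp(1 - \theta_x^2)$, and
in both cases $\gamma_x$ has odd order. Since $\bar h_x = \theta_0 \theta_x$,
this proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.wall}]
It suffices to show that $\bar h_x(0) = \bar h_x(\infty)$ for every non-zero
$x \in H_0$. Indeed, then $H_0 \subset H_\infty$, and both sets have eight
elements. For $f \in \kappa'^{\times}$ set
\[ \epsilon(f) = \sum_{\deg \fp \text{ odd}} \ord_\fp(f) \in \bbZ/2\bbZ . \]
The map $\epsilon$ is a homomorphism. It vanishes on $\kappa^\times$, because
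a principal divisor on $\bbP^1_F$ has degree $0$. By parts (b) and (c) of
Lemma~\ref{lem.gamma},
\[ \bar h_x(0)\, \bar h_x(\infty) = (-1)^{\epsilon(\gamma_0 \gamma_x)} . \]
So we have to prove that $\epsilon(\gamma_0 \gamma_x) = 0$. If
$\kappa' = \kappa$, we are done.

Suppose $[\kappa' : \kappa] = 2$. Since $\bar\delta$ is not a square in
$\kappa$, the elements $r_0$ and $r_x$ in~\eqref{e.conic} are non-zero. Hence
$\gamma_0 = 1 + \theta_0$ and $\gamma_x = 1 + \theta_x$. Their conjugates over
$\kappa$ are $1 - \theta_0$ and $1 - \theta_x$. Set
\[ \eta = \frac{\bar\delta}{s\, r_0 r_x}\, \gamma_0 \gamma_x
\qquad \text{and} \qquad d = d_0 d_x . \]
Then $\epsilon(\eta) = \epsilon(\gamma_0 \gamma_x)$, and by~\eqref{e.conic}
the norm of $\eta$ is the constant $d$. Write
$\eta = \alpha + \beta \sqrt{\bar\delta}$ with $\alpha, \beta \in \kappa$.
Then
\begin{equation} \label{e.alpha}
2\alpha = \eta + d/\eta \qquad \text{and} \qquad
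\alpha^2 - d = \beta^2\, \bar\delta .
\end{equation}
By~\eqref{e.distinct}, $d$ is not a square in $F$, so $\beta \ne 0$. Let $D$
be the degree of the divisor of poles of $\alpha$ on $\bbP^1_F$. We compute
$D$ modulo $2$ in two ways.

The first equation in~\eqref{e.alpha} shows that each point $\fp$ occurs in
the divisor of poles of $\alpha$ with multiplicity $|\ord_\fp(\eta)|$. In
particular these numbers are integers, and
\[ D = \sum_\fp |\ord_\fp(\eta)| \deg \fp \equiv \epsilon(\eta) \pmod 2 . \]

On the other hand, the divisor of zeros of $\alpha^2 - d$ has degree $2D$. Let
$\fp$ be one of these zeros. Then $d$ is a square in $F(\fp)$, so $\deg \fp$
is even. If the multiplicity of $\fp$ is even, its contribution to $2D$ is
divisible by $4$. If the multiplicity is odd, then $\ord_\fp(\bar\delta)$ is
odd by the second equation in~\eqref{e.alpha}, and $\deg \fp$ is divisible by
$8$ by Lemma~\ref{lem.degrees}(b). Hence $4$ divides $2D$. Thus $D$ is even,
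and $\epsilon(\eta) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
Suppose $q$ is induced. By Propositions~\ref{prop.H} and~\ref{prop.wall}, the
function $w \mapsto H(w)$ satisfies the hypothesis of
Lemma~\ref{lem.connected}, and so is constant. For any regular $w$ we obtain
$H(w) = H(w \circ \sigma^{-1}) = \sigma H(w)$. This
contradicts~\eqref{e.no-hyperplane}.
\end{proof}

\section{Proof of Corollary~\ref{cor.main}} \label{sect.cor}

In this section $k$ is again an arbitrary field of characteristic $\ne 2$.

\smallskip
(a) A $4$-dimensional form in $I^3$ is hyperbolic, and the cases $n = 8$ and
$n = 12$ are covered by Pfister's theorem. For $n = 16$ the answer is negative
by Theorem~\ref{thm.main}(b).

Let $n \ge 20$. By~\cite{brv}, the essential dimension over $k$ of the functor
of $n$-dimensional forms in $I^3$ is at least
\begin{equation} \label{e.brv}
2^{n/2 - 1} - \frac{n(n-1)}{2} - 1 .
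\end{equation}
That is, some such form over an extension of $k$ does not descend, as a form
in $I^3$, to any subfield of smaller transcendence degree over $k$.

Now suppose $\tr_{E/K}(\varphi) \in I^3(K)$, where $E = K[T]/(T^2 - \delta)$
and $\varphi \in I^2(E)$ has rank $n/2$. Diagonalize $\varphi$ so that its
last entry is, up to sign, the product of the others. Then $E$ and $\varphi$
descend to an algebra $E_1$ and a form $\varphi_1 \in I^2(E_1)$ over a
subfield $K_1 \subset K$ of transcendence degree $\le n - 1$ over $k$. The
Clifford invariant of $\varphi_1$ is a sum of $n/4 - 1$ quaternion classes.
The form $\tr_{E_1/K_1}(\varphi_1)$ lies in $I^2(K_1)$, and its Clifford
invariant is the corestriction of that of $\varphi_1$; see~\cite{arason}. This
invariant is therefore represented by an algebra of degree $2^{n/2 - 2}$.

The Severi--Brauer variety of this algebra has a $K$-point. The residue field
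of its image is a subfield $K_2 \subset K$ over which
$\tr_{E_1/K_1}(\varphi_1)$ lies in $I^3$. The transcendence degree of $K_2$
over $k$ is at most $2^{n/2 - 2} + n - 2$. For $n \ge 20$ this is smaller
than~\eqref{e.brv}, so the answer to Question~\ref{q.main} is negative.

\smallskip
(b) Let $\Spin_{16}$ be the split spin group. Consider a versal
$\Spin_{16}$-torsor over an integral $k$-variety $Z$, in the sense
of~\cite[Section 5]{serre}, and let $Q$ be the associated quadratic space over
$Z$. Suppose the generic fiber of $Q$ is induced. The \'etale algebra, the
form over it, a square root of the discriminant of this form and the isometry
between its transfer and $Q$ all extend over a dense open subset
$U \subset Z$. Thus the fiber of $Q$ at every field-valued point of $U$ is
induced.

The form $q$ of Theorem~\ref{thm.main} has trivial discriminant and Clifford
invariant, so it comes from a $\Spin_{16}$-torsor over the infinite field $K$.
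By versality, $q$ is the fiber of $Q$ at some $K$-point of $U$. This
contradicts Theorem~\ref{thm.main}(b). \qed

\end{document}
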